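\documentclass[a4paper,11pt]{amsart}
\usepackage[arrow,matrix]{xy}
\usepackage{url}

\title[Flip-flops of posets of tilting modules]
{An elementary proof of the flip-flop theorem for posets of tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\basic}{basic}
\DeclareMathOperator{\cone}{Cone}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vphi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Ladkani's theorem that reflecting a quiver
without oriented cycles changes its poset of tilting modules by a
flip-flop. We describe both posets at once by pairs consisting of a
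representation of a smaller quiver and a subspace, and compare them by
linear algebra.

We also prove directly that a flip-flop of posets, finite or not, yields
a universal derived equivalence.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the effect of a BGP reflection on the poset of
tilting modules of a quiver. Ladkani~\cite{LadkaniTilt} found that it is
a combinatorial operation, the flip-flop. Our aim is to derive this from
a few elementary remarks on the splitting of short exact sequences.

An order preserving map of posets $f : X \to Y$ gives two ways of
extending the orders of $X$ and $Y$ to $X \sqcup Y$. In the first,
$\leq^f_+$, the only new relations are $a \leq^f_+ b$ for $a \in X$ and
$b \in Y$ with $f(a) \leq b$. In the second, $\leq^f_-$, they are
$b \leq^f_- a$ for $b \leq f(a)$. Passing from the first poset to the
second is called a \emph{flip-flop}.

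Let $k$ be any field and $Q$ a finite quiver without oriented cycles. We
write $\rep Q$ for its category of finite dimensional representations
over $k$, and $\cT_Q$ for the poset of isomorphism classes of basic
tilting modules in $\rep Q$~\cite{HappelUnger05,RiedtmannSchofield91}.
Fix a source $x$ of $Q$. Reversing the arrows at $x$ gives a quiver
$Q'$, and deleting $x$ gives a quiver $R$.

\begin{theorem}[{\cite[Theorem~1.1]{LadkaniTilt}}] \label{t:flipflop}
There are a poset $X$ and an order preserving map $f : X \to \cT_R$ such
that
\begin{align*}
\cT_Q \simeq (X \sqcup \cT_R, \leq^f_+), &&
\cT_{Q'} \simeq (X \sqcup \cT_R, \leq^f_-).
\end{align*}
In both cases, $\cT_R$ corresponds to the tilting modules which have the
simple at $x$ as a summand.
\end{theorem}

For a poset $Z$ and an abelian category $\cA$, let $\cA^Z$ be the
category of diagrams (that is, functors) $Z \to \cA$. One calls $Z$ and
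$Z'$ \emph{universally derived equivalent} if $\cA^Z$ and $\cA^{Z'}$
have triangle equivalent derived categories for every $\cA$.
Theorem~\ref{t:flipflop} has the following consequence.

\begin{theorem}[{\cite[Theorem~1.2]{LadkaniTilt}}] \label{t:unider}
If $Q_1$, $Q_2$ are finite quivers without oriented cycles and $kQ_1$ is
derived equivalent to $kQ_2$, then $\cT_{Q_1}$ is universally derived
equivalent to $\cT_{Q_2}$.
\end{theorem}

The only earlier proof of Theorem~\ref{t:flipflop} known to us is that
of~\cite{LadkaniTilt}, reviewed in~\cite[\S2]{Kase11}. It uses a derived
adjunction and a perpendicular category to construct a retraction of
$\cT_Q$, repeats this dually for $\cT_{Q'}$, and matches the two
retractions by the derived reflection functor. Analogous theorems hold
for cluster tilting objects~\cite{LadkaniCluster} and, as
Goguet~\cite{Goguet26} has recently shown, for torsion classes under
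$1$-APR tilts. Goguet compares his two posets inside a common one, built
from silting objects or s-torsion pairs in the derived category.

We also work with a common model, but a more elementary one. Apart from
the simples at $x$, the representations of $Q$ and of $Q'$ are described
by the same pairs $(M,V)$, where $M \in \rep R$ and $V$ is a subspace of
a vector space $M^+$ attached to $M$. The main point is
Lemma~\ref{l:forget}: forgetting the subspaces preserves the vanishing
of $\Ext^1$, and detects it when the first subspace is zero or the
second is the whole space. These two extreme cases are the two sides of
the flip-flop. The proof of Theorem~\ref{t:flipflop} thus needs no
derived categories, adjoint functors or perpendicular categories, and as
$X$ and $f$ are defined only once, nothing has to be matched afterwards.

The pairs themselves are classical. They underlie the reflection
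functors of~\cite{BGP73} (compare the normalized representations
in~\cite{Notes}) and form a subspace category as in~\cite{Ringel84}. The
partition and the map $f$ that we obtain are those
of~\cite{LadkaniTilt}, from which we also take the restriction of
coresolutions in Lemma~\ref{l:restrict}. Restriction and extension of
tilting modules were also studied in~\cite{AHT07}, for one-point
extensions by projectives.

Section~\ref{sec:pairs} contains three lemmas on extensions, from which
Theorem~\ref{t:flipflop} is deduced in Section~\ref{sec:tilting}.
Theorem~\ref{t:unider} is proved in Section~\ref{sec:diagrams}, and
Section~\ref{sec:example} works out a small case.

\section{Extensions in terms of pairs}
\label{sec:pairs}

Let $x \to y_1, \dots, x \to y_m$ be the arrows of $Q$ at $x$; the $y_i$
need not be distinct. For $M \in \rep R$ put
\[
M^+ = M(y_1) \oplus \dots \oplus M(y_m).
\]
This is an exact functor of $M$. A representation of $Q$ consists of
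some $M \in \rep R$, a vector space $E$ at $x$ and a linear map
$\alpha : E \to M^+$. For $Q'$ one has instead a linear map
$\beta : M^+ \to E$. Taking $M = 0$ and $E = k$ gives the simple
injective $S \in \rep Q$ and the simple projective $S' \in \rep Q'$.

A \emph{pair} $(M,V)$ consists of $M \in \rep R$ and a subspace
$V \subseteq M^+$. We read it as a representation of either quiver,
using
\begin{align*}
\alpha : V \hookrightarrow M^+ \quad \text{for $Q$}, &&
\beta : M^+ \to M^+/V \quad \text{for $Q'$}.
\end{align*}
Up to isomorphism, the pairs are the representations of $Q$ with
$\alpha$ injective, and also the representations of $Q'$ with $\beta$
surjective. Splitting off the kernel of $\alpha$, or a complement to the
image of $\beta$, writes any representation as the direct sum of a pair
and copies of $S$, respectively $S'$. Neither $S$ nor $S'$ is a pair.

In both readings, a morphism $(M,V) \to (N,W)$ is a morphism
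$\vphi : M \to N$ with $\vphi^+(V) \subseteq W$, and direct summands of
pairs are pairs. Hence isomorphism of pairs and their decomposition into
indecomposables do not depend on the reading. The same is true of
extensions.

\begin{lemma} \label{l:same}
The extensions of $(M,V)$ by $(N,W)$, in $\rep Q$ as well as in
$\rep Q'$, are up to equivalence the sequences of pairs
\begin{equation} \label{e:ext}
0 \to (N,W) \to (L,U) \to (M,V) \to 0
\end{equation}
for which $0 \to N \to L \to M \to 0$ and $0 \to W \to U \to V \to 0$
are exact.
\end{lemma}
\begin{proof}
By the snake lemma, injectivity of $\alpha$ and surjectivity of $\beta$
pass to extensions, so the middle term is a pair. Exactness away from
$x$ means that $0 \to N \to L \to M \to 0$ is exact. In that case
$0 \to W \to U \to V \to 0$ is a subcomplex of the exact complex
$0 \to N^+ \to L^+ \to M^+ \to 0$. Exactness at $x$ means exactness of
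the subcomplex for $Q$ and of the quotient complex for $Q'$, and these
two conditions are equivalent.
\end{proof}

We may therefore write $\Ext^1((M,V),(N,W)) = 0$ without naming the
quiver. It means that all the extensions~\eqref{e:ext} split.

\begin{lemma} \label{l:forget}
If $\Ext^1((M,V),(N,W)) = 0$, then $\Ext^1_R(M,N) = 0$. The converse
holds when $V = 0$ or $W = N^+$.
\end{lemma}
\begin{proof}
Given an exact sequence $0 \to N \to L \to M \to 0$, choose a linear
section $s$ of $L^+ \to M^+$ and put $U = W \oplus s(V)$. This gives an
extension~\eqref{e:ext}, and any splitting of it splits $L \to M$.

Conversely, given~\eqref{e:ext}, let $\sigma$ be a section of $L \to M$
in $\rep R$. It splits~\eqref{e:ext} provided that
$\sigma^+(V) \subseteq U$. This is clear if $V = 0$. It also holds if
$W = N^+$, since $U$ is then the full preimage of $V$ in $L^+$.
\end{proof}

The same two conditions govern the extensions with the simples at $x$.

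\begin{lemma} \label{l:simple}
For any pair $(M,V)$,
\begin{align*}
\Ext^1_Q(S,(M,V)) = 0 &\Longleftrightarrow V = M^+, \\
\Ext^1_{Q'}((M,V),S') = 0 &\Longleftrightarrow V = 0.
\end{align*}
\end{lemma}
\begin{proof}
An extension of $S$ by $(M,V)$ is given by a map
$\alpha : V \oplus k \to M^+$ extending the inclusion, that is, by an
arbitrary vector of $M^+$. It splits exactly when this vector lies in
$V$. An extension of $(M,V)$ by $S'$ is given by a map
$\beta : M^+ \to k \oplus M^+/V$ lifting the projection, that is, by an
arbitrary linear form on $M^+$. It splits exactly when this form
vanishes on $V$.
\end{proof}

\section{Tilting modules in terms of pairs}
\label{sec:tilting}

A representation $T$ of a finite quiver without oriented cycles is
\emph{rigid} if $\Ext^1(T,T) = 0$. It is \emph{tilting} if moreover each
indecomposable projective $P$ has a coresolution
$0 \to P \to T^0 \to T^1 \to 0$ with $T^0, T^1 \in \add T$. Let $|T|$ be
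the number of isomorphism classes of indecomposable summands of $T$, and
$\basic(T)$ the sum of one copy of each. We use two standard facts, both
of which are also taken as known in~\cite{LadkaniTilt}.
\begin{itemize}
\item If $T$ is rigid, then $|T|$ is at most the number of vertices,
with equality if and only if $T$ is
tilting~\cite{Bongartz81,HappelRingel82}.
\item The partial order on basic tilting modules is given by
$T \leq T'$ if and only if $\Ext^1(T,T') = 0$~\cite{HappelUnger05}.
\end{itemize}

Let $n$ be the number of vertices of $Q$, and let $X$ be the set of
isomorphism classes of basic rigid pairs $T$ with $|T| = n$. By
Lemma~\ref{l:same}, $X$ is a subset of both $\cT_Q$ and $\cT_{Q'}$, and
inherits the same order from each. For $N \in \cT_R$ put
\begin{align*}
\iota N = S \oplus (N,N^+), && \iota' N = S' \oplus (N,0).
\end{align*}
The additive functors $N \mapsto (N,N^+)$ and $N \mapsto (N,0)$ on
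$\rep R$ are fully faithful, by the description of morphisms of pairs.
So each of these pairs is basic exactly when $N$ is, and
\begin{equation} \label{e:count}
|(N,N^+)| = |N| = |(N,0)| \qquad \text{for all $N \in \rep R$.}
\end{equation}

\begin{lemma} \label{l:sets}
As sets, $\cT_Q = X \sqcup \iota(\cT_R)$ and
$\cT_{Q'} = X \sqcup \iota'(\cT_R)$. The maps $\iota$ and $\iota'$ are
injective.
\end{lemma}
\begin{proof}
A basic representation of $Q$ which is not a pair has the form
$S \oplus (N,W)$ with $(N,W)$ basic. As $S$ is injective,
Lemmas~\ref{l:simple} and~\ref{l:forget} show that it is rigid exactly
when $W = N^+$ and $N$ is rigid. As $S'$ is projective, they also show
that $S' \oplus (N,W)$ is rigid exactly when $W = 0$ and $N$ is rigid.
In either case, by~\eqref{e:count}, there are $n$ summands exactly when
$|N| = n-1$, that is, when $N \in \cT_R$. Restriction to $R$
recovers~$N$.
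\end{proof}

\begin{lemma} \label{l:restrict}
If $(M,V) \in X$, then $M$ is tilting in $\rep R$, and $V$ is neither
$0$ nor $M^+$.
\end{lemma}
\begin{proof}
$M$ is rigid by Lemma~\ref{l:forget}. No path in $Q$ starting at a
vertex $y \neq x$ meets $x$, so the projective of $\rep Q$ at $y$
restricts to the projective of $\rep R$ at $y$. Its coresolution in
$\add (M,V)$ restricts to one in $\add M$, hence $M$ is tilting. Now
$|M| = n-1 \neq |(M,V)|$, and~\eqref{e:count} gives the last assertion.
\end{proof}

We can thus define
\[
f : X \to \cT_R, \qquad f(M,V) = \basic(M).
\]
This map is order preserving by Lemma~\ref{l:forget}.

\begin{proof}[Proof of Theorem~\ref{t:flipflop}]
It remains to compute the orders on the two sets in Lemma~\ref{l:sets}.
Let $T = (M,V) \in X$ and $L, N \in \cT_R$.

In $\rep Q$ we have $\Ext^1(-,S) = 0$ and $\Ext^1(S,(N,N^+)) = 0$.
Together with the case $W = N^+$ of Lemma~\ref{l:forget}, this gives
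\begin{alignat*}{2}
\iota L \leq \iota N
&\Longleftrightarrow \Ext^1((L,L^+),(N,N^+)) = 0
&&\Longleftrightarrow L \leq N, \\
T \leq \iota N
&\Longleftrightarrow \Ext^1((M,V),(N,N^+)) = 0
&&\Longleftrightarrow f(T) \leq N.
\end{alignat*}
In $\rep Q'$ we have $\Ext^1(S',-) = 0$ and $\Ext^1((N,0),S') = 0$.
Together with the other case of Lemma~\ref{l:forget}, this gives
\begin{alignat*}{2}
\iota' N \leq \iota' L
&\Longleftrightarrow \Ext^1((N,0),(L,0)) = 0
&&\Longleftrightarrow N \leq L, \\
\iota' N \leq T
&\Longleftrightarrow \Ext^1((N,0),(M,V)) = 0
&&\Longleftrightarrow N \leq f(T).
\end{alignat*}
By Lemma~\ref{l:simple}, a relation $\iota N \leq T$ would force
$V = M^+$, and a relation $T \leq \iota' N$ would force $V = 0$.
Lemma~\ref{l:restrict} excludes both. The two orders are therefore
$\leq^f_+$ and $\leq^f_-$.
\end{proof}

\section{Diagrams with respect to a flip-flop}
\label{sec:diagrams}

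The next statement is \cite[Corollary~1.3]{LadkaniPosets}, where the
posets are assumed finite. Since $\cT_Q$ can be infinite, we include a
proof. The method, exchanging a map for its cone, is that
of~\cite{LadkaniPosets}; we arrange it as Dyckerhoff, Jasso and
Walde~\cite{DJW} do for stable $\infty$-categories.

\begin{prop} \label{p:cone}
For any order preserving map $f : X \to Y$ between arbitrary posets,
$Z_+ = (X \sqcup Y, \leq^f_+)$ and $Z_- = (X \sqcup Y, \leq^f_-)$ are
universally derived equivalent.
\end{prop}
\begin{proof}
A complex over $\cA^{Z_+}$ amounts to a triple $(K,L,u)$, where $K$ and
$L$ are complexes over $\cA^X$ and $\cA^Y$ and $u : K \to G$ is a chain
map to $G = L \circ f$. Indeed, each relation $a \leq^f_+ b$ with
$a \in X$, $b \in Y$ factors through $a \leq^f_+ f(a)$. In the same way,
a complex over $\cA^{Z_-}$ is a triple $(K,L,v)$ with $v : G \to K$.
Using the canonical inclusion and projection, put
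\begin{align*}
\Phi(K,L,u) &= \bigl(\cone(u),\, L,\, G \to \cone(u)\bigr), \\
\Psi(K,L,v) &= \bigl(\cone(v)[-1],\, L,\, \cone(v)[-1] \to G\bigr).
\end{align*}
Here $\cone(u)^i = K^{i+1} \oplus G^i$ and $d(c,g) = (-dc, uc+dg)$;
formulas on elements stand for matrices of morphisms. Both functors
preserve quasi-isomorphisms by the five lemma, so they descend to the
derived categories. There $\Phi$ is triangulated, since it commutes with
shifts and mapping cones up to the natural isomorphisms which change the
sign on the summand $K[2]$.

The first entry of $\Psi\Phi(K,L,u)$ has terms
$G^i \oplus K^i \oplus G^{i-1}$ and differential
$d(g,c,h) = (dg,\, dc,\, -g-uc-dh)$, and it maps to $G$ by the first
projection. The chain map $c \mapsto (uc,-c,0)$ from $K$ commutes with
the maps to $G$. It is a quasi-isomorphism, since its left inverse
$(g,c,h) \mapsto -c$ has the acyclic kernel $\cone(1_G)[-1]$.

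The first entry of $\Phi\Psi(K,L,v)$ has terms
$G^{i+1} \oplus K^i \oplus G^i$ and differential
$d(g,c,h) = (-dg,\, vg+dc,\, g+dh)$, and $G$ maps to it by the last
inclusion. The chain map $(g,c,h) \mapsto vh-c$ to $K$ commutes with the
maps from $G$. It is a quasi-isomorphism, since its right inverse
$c \mapsto (0,-c,0)$ has the acyclic cokernel $\cone(1_G)$.

With the identity on $L$, these maps are natural quasi-isomorphisms
$1 \to \Psi\Phi$ and $\Phi\Psi \to 1$, so $\Phi$ induces an equivalence.
The argument applies equally to bounded and to unbounded complexes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unider}]
As in~\cite{LadkaniTilt}, we invoke Happel's
theorem~\cite[(I.5.7)]{Happel88}: if $kQ_1$ and $kQ_2$ are derived
equivalent, then a sequence of reflections at sources and sinks leads
from $Q_1$ to a quiver isomorphic to $Q_2$. A reflection at a sink is
inverse to one at a source, so Theorem~\ref{t:flipflop} and
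Proposition~\ref{p:cone} apply to each step.
\end{proof}

\section{Example}
\label{sec:example}

Take $x = 3$ and
\begin{align*}
Q : 1 \to 2 \leftarrow 3, && Q' : 1 \to 2 \to 3, && R : 1 \to 2,
\end{align*}
so that $M^+ = M(2)$. Let $ij$ stand for the indecomposable whose
support is the interval from $i$ to $j$. There are five indecomposable
pairs, with the following readings.
\[
\begin{array}{c|ccccc}
\text{pair} & (11,0) & (12,0) & (12,k) & (22,0) & (22,k) \\ \hline
\text{in } \rep Q  & 11 & 12 & 13 & 22 & 23 \\
\text{in } \rep Q' & 11 & 13 & 12 & 23 & 22
\end{array}
\]
The poset $\cT_R$ is the chain $N_1 < N_2$, where $N_1 = 12 \oplus 22$
and $N_2 = 11 \oplus 12$. The poset $X$ is the chain $A < B < C$, where
\begin{align*}
A &= (12,0) \oplus (22,0) \oplus (22,k), \\
B &= (12,0) \oplus (12,k) \oplus (22,k), \\
C &= (11,0) \oplus (12,0) \oplus (12,k).
\end{align*}
Forgetting the subspaces gives $f(A) = f(B) = N_1$ and $f(C) = N_2$.
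Figure~\ref{fig:A3} displays the two resulting posets; the second is the
Tamari pentagon.

\begin{figure}[ht]
\[
\xymatrix@=1.4pc{
A \ar[r] & B \ar[r] \ar[d] & C \ar[d] \\
& {\iota N_1} \ar[r] & {\iota N_2}
}
\qquad\qquad
\xymatrix@=1.4pc{
A \ar[r] & B \ar[r] & C \\
{\iota' N_1} \ar[u] \ar[rr] & & {\iota' N_2} \ar[u]
}
\]
\caption{$\cT_Q$ (left) and $\cT_{Q'}$ (right). Arrows are cover
relations and point to the larger element.}
\label{fig:A3}
\end{figure}

\end{document}
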